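\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\dlog}{d\log}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Quantization of Cartier-invariant symplectic varieties]{Quantization of Cartier-invariant symplectic varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov and Kaledin asked for a theory of quantization in characteristic $p$ for symplectic forms fixed by the Cartier operator. We give one for affine varieties and for a class of ordinary proper varieties. A quantization modelled on the quantum torus exists exactly when the form lifts to a logarithmic de Rham--Witt form. The proof determines the obstruction and its indeterminacy at every order.
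\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, symplectic manifolds were quantized by De Wilde--Lecomte \cite{DL} and Fedosov \cite{Fed}, and Poisson manifolds by Kontsevich \cite{Kon}. Tamarkin \cite{Tam} derived the last result from the formality of the little discs operad. That route is closed in positive characteristic: over $\F_2$ the operad is not even formal as a planar operad, by Salvatore \cite{Sal}.

The main existence theorem in characteristic $p$ is due to Bezrukavnikov and Kaledin \cite{BK}, with refinements in \cite{BV,BKM}. It concerns quantizations in which the $p$-th powers stay central. These can only exist if the symplectic form satisfies $C\omega=0$, where $C$ is the Cartier operator \cite[Thm.~1.11]{BK}. Many natural forms satisfy instead
\[ C\omega=\omega , \]
and we call them \emph{Cartier-invariant}. Examples are the forms $\sum_i \dlog a_i\wedge \dlog b_i$ coming from $K_2$ and, up to a scalar, the forms on ordinary K3 surfaces. In \cite[Remark 1.14]{BK} the authors ask for a parallel theory for such forms, and for the condition that should replace their cohomological condition on $\omega$.

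We call a quantization \emph{toric} if, modulo each power of $\hbar$, it is \'etale locally the pullback of the quantum torus with parameter $q=1+\hbar$ (Definition \ref{toric}). Our answer is the following.

\begin{Thm}\label{main}
Let $(X,\omega)$ be a smooth symplectic variety over a perfect field of characteristic $p>0$, with $C\omega=\omega$. Suppose that
\[ H^1(X,d\Omega^1_X)=H^2(X,T_X)=0, \]
for instance that $X$ is affine. Then $(X,\omega)$ has a toric quantization if and only if $\omega$ lifts to $\varprojlim_r H^0(X,W_r\Omega^2_{X,\log})$.
\end{Thm}

\begin{Cor}\label{cases}
A smooth symplectic variety $(X,\omega)$ with $C\omega=\omega$ has a quantization in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is affine and $\omega=\sum_i \dlog a_i\wedge\dlog b_i$, with any number of terms.
\item[(b)] $X$ is replaced by a small enough Zariski neighbourhood of any given point.
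\item[(c)] $X$ is proper and ordinary over an algebraically closed field, and $H^1(X,\Omega^2)=H^2(X,\Omega^1)=0$.
\end{itemize}
\end{Cor}

For affine varieties we also classify toric deformations modulo every power of $\hbar$ (Theorem \ref{class}). To our knowledge, quantizations of Cartier-invariant forms were previously available only in special situations, such as surfaces, cluster varieties \cite{FG}, or twists by a group action. The case $p=2$ is included.

The method resembles the one by which Salvatore \cite{Sal} applies the obstruction theory of Halperin--Stasheff \cite{HS}. One passes to a small explicit model, and computes in it both an obstruction class and the subspace up to which that class is defined. Our model is the quantum torus, and there the computation can be done at all orders. The indeterminacy is a sheaf of iterated boundaries of the de Rham complex, and this gives existence. The obstruction to changing the de Rham--Witt lift lies outside that sheaf, and this gives necessity.

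Several ingredients come from elsewhere. Mutations, their quantization and their relation to $K_2$ are taken from Fock--Goncharov \cite{FG} and Kontsevich--Soibelman \cite{KS}. Blanc \cite{Bl} proved that mutations and translations generate the birational symplectomorphisms of the complex two-dimensional torus. Normal forms of symplectic forms on Frobenius neighbourhoods go back to Skryabin \cite{Sk}. The linear part of the computation in Section \ref{compute} is the reduction modulo $p$ of the $q$-de Rham complex of a torus \cite{Sch}.

\section{Obstruction theory for deformations}

Let $k$ be a perfect field of characteristic $p$, and let $X$ be a smooth $k$-variety of dimension $d=2n\geq2$. Sheaves and the word ``locally'' refer to the \'etale topology. Local statements will be checked on the strict henselization $A$ of $X$ at a closed point. We write $\fm$ for its maximal ideal and $\bar k$ for its residue field.

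\begin{Def}
A \emph{deformation of level} $N\geq1$ is a sheaf $\cA$ of flat $k[\hbar]/\hbar^N$-algebras with an identification $\cA/\hbar=\cO_X$. Isomorphisms are required to be the identity modulo $\hbar$. An \emph{extension} of $\cA$ is a deformation $\cB$ of level $N+1$ with an isomorphism $\cB/\hbar^N\cong\cA$. A \emph{quantization} of $(X,\omega)$ is a sequence of deformations of levels $1,2,\dots$, each extending the preceding one, whose commutator modulo $\hbar^2$ is $\hbar$ times the Poisson bracket of $\omega$.
\end{Def}

Since $\cO$ has no higher cohomology on affine schemes, the inverse limit of such a sequence, restricted to the Zariski site, is a quantization in the sense of \cite[Def.~1.1]{BK}.

Let $\cB$ be an extension of $\cA$. Its automorphisms as an extension are the maps $1+\hbar^ND$ with $D\in T_X$. The ideal $\hbar^N\cB$ is central, and multiplication by $\hbar$ identifies $\cA$ with $\hbar\cB$. Hence, as for the quantized algebras of \cite{BK}, there is a unique \emph{bracket} on $\cA$ with
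\[ [\tilde a,\tilde b]=\hbar\{a,b\}_\cB \]
for all lifts $\tilde a,\tilde b\in\cB$ of $a,b\in\cA$. It is an alternating $k[\hbar]$-linear biderivation. The difference of two such brackets is killed by $\hbar$, so it equals $\hbar^{N-1}\Pi(da,db)$ for a bivector field $\Pi$.

An automorphism $\sigma$ of $\cA$ changes the identification $\cB/\hbar^N\cong\cA$, and hence the bracket. It therefore determines a bivector field $o(\sigma)$ by
\begin{equation}\label{osigma}
\{\sigma a,\sigma b\}_\cB=\sigma\{a,b\}_\cB+\hbar^{N-1}o(\sigma)(da,db).
\end{equation}
Clearly $o(\sigma)=0$ if $\sigma$ lifts to $\cB$.

\begin{Def}
The \emph{indeterminacy} of $\cB$ is the subsheaf of $\Lambda^2T_X$ of bivector fields that are locally of the form $o(\sigma)$.
\end{Def}

\begin{Prop}\label{glue}
Let $\cA$ be a deformation on $X$. Suppose given a class of locally defined extensions of $\cA$, called admissible, that is closed under restriction, gluing and isomorphism of the underlying deformations. Assume that
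\begin{itemize}
\item[(i)] admissible extensions exist locally, and any two are locally isomorphic as deformations;
\item[(ii)] two admissible extensions with the same bracket are locally isomorphic as extensions;
\item[(iii)] the indeterminacy of every admissible extension is the restriction of one subsheaf of groups $I\subset\Lambda^2T_X$.
\end{itemize}
If $H^1(X,I)=H^2(X,T_X)=0$, then there is an admissible extension on $X$.
\end{Prop}

\begin{proof}
By (i) and (iii), the brackets of admissible extensions form a torsor under $I$. Choose a global section of it. By (ii), the admissible extensions with this bracket form a gerbe with band $T_X$. This gerbe is neutral.
\end{proof}

\section{The Darboux model of a Cartier-invariant form}

Let $\nu_r=W_r\Omega^2_{X,\log}$ be the subsheaf of the de Rham--Witt sheaf $W_r\Omega^2_X$ locally generated by the symbols $(u,v)_r=\dlog[u]\wedge\dlog[v]$ of units. Put $\nu_0=0$. Symbols are bimultiplicative, alternating and killed by $p^r$. We use three standard facts.
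\begin{itemize}
\item $\nu_1$ is the sheaf of closed $2$-forms fixed by $C$ \cite[0.2.4.2]{Ill}.
\item For $s\geq0$ there is an exact sequence
\begin{equation}\label{ses}
0\to\nu_1\xrightarrow{\ \iota_s\ }\nu_{s+1}\to\nu_s\to0
\end{equation}
with $\iota_s(u,v)_1=p^s(u,v)_{s+1}$ \cite[\S1.4, Lemme 3]{CTSS}.
\item $W_r\Omega^2$ vanishes on a smooth curve \cite[I.3.7]{Ill}.
\end{itemize}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. Give $\Z^d$ the symplectic form whose matrix $J_{ab}=\pair{e_a}{e_b}$ has non-zero entries $J_{a,n+a}=1=-J_{n+a,a}$. For a $d$-tuple of units $x$ put
\[ \kappa_r(x)=\sum_{a=1}^n(x_a,x_{n+a})_r,\qquad \omega(x)=\kappa_1(x). \]
We call $x$ a \emph{frame} if $\omega(x)$ is non-degenerate, that is, if $x$ is a system of \'etale coordinates. The Poisson bracket of $\omega(x)$ is then $\{x_i,x_l\}=J_{il}x_ix_l$. Tuples are multiplied componentwise. For a frame $x$ and a tuple of units $u$ put
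\[ \lambda_x(u)=\sum_{a,b}J_{ab}\,\dlog u_a\wedge\dlog x_b,\qquad
\Psi_s(u)=\begin{cases}\lambda_x(u)+\omega(u)& s=0,\\ \lambda_x(u)& s\geq1.\end{cases} \]
Expanding the symbols gives
\begin{equation}\label{change}
\kappa_{s+1}(xu^{p^s})=\kappa_{s+1}(x)+\iota_s\Psi_s(u).
\end{equation}

For a frame $x$ of $A$, the monomials $x^\alpha$ with $\alpha\in[0,p^R)^d$ form a basis of $A$ over $A^{p^R}$. For $\alpha\neq0$ we write $\bar\alpha$ for the primitive vector on the ray of $\alpha$. We also use the local coordinates $t_i=x_i/x_i(0)-1$.

\begin{Prop}\label{darboux}
Let $r\geq1$, and let $\kappa\in\nu_r(A)$ have non-degenerate image $\omega\in\nu_1(A)$. Then $\kappa=\kappa_r(x)$ for some frame $x$.
\end{Prop}

\begin{proof}
Choose a frame $x$ such that $\omega(x)$ and $\omega$ agree at the closed point. By \eqref{ses}, \eqref{change} and induction on $s$, it suffices to solve $\Psi_s(u)=\eta$ for a given $\eta\in\nu_1(A)$, where $\eta$ vanishes at the closed point if $s=0$.

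We first solve it in $\hat A=\bar k[[t]]$, starting from $u=1$. Give $t_i$ and $dt_i$ weight $1$. The error $\delta=\eta-\Psi_s(u)$ is closed and fixed by $C$. Let $\delta_w$ be its term of lowest weight $w$; then $w\geq2$, and $w\geq3$ if $s=0$. Since $C$ divides weights by $p$, we have $C\delta_w=0$. Hence $\delta_w$ is exact, say
\[ \delta_w=d\Big(\sum J_{ab}\,\xi_a\,dt_b\Big) \]
with $\xi_a$ homogeneous of degree $w-1$. Replacing $u$ by $u(1+\xi)$ removes $\delta_w$ and adds only terms of higher weight. For $s=0$ we use here that $u\equiv1$ and $\xi\equiv0$ modulo $\fm^2$ throughout. The process converges to a solution in $\hat A$.

The differential $d$ is $A^p$-linear. So the equation $\Psi_s(u)=\eta$ is a polynomial system over $A^p\cong A$ in the coordinates of $u_i$ and $u_i^{-1}$. By Artin approximation \cite[Thm.~1.10]{Art}, a polynomial system over this ring that is solvable in the completion is solvable in the ring.
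\end{proof}

\begin{Def}
Let $x$ be a frame of $A$, let $\alpha\in\Z^d$ be primitive, and let $f$ be a unit of the subring $A^{p^r}[x^\alpha]$. The tuple
\[ x_i'=f^{\pair{\alpha}{e_i}}x_i \]
is a \emph{mutation of level} $r$ of $x$.
\end{Def}

Since $x'^\alpha=x^\alpha$, the inverse of a mutation is a mutation. Multiplying one $x_i$ by the $p^r$-th power of a unit is a mutation of level $r$.

\begin{Lem}\label{invariant}
A mutation of level $r\geq1$ preserves $\kappa_r$. In particular it takes frames to frames.
\end{Lem}

\begin{proof}
Put $z=x^\alpha$. Expanding gives $\kappa_r(x')-\kappa_r(x)=(z,f)_r$. The Teichm\"uller element $[f]$ is a sum of elements
\[ V^i[c^{p^r}z^m]=[c]^{p^{r-i}}\,V^i[z^m],\qquad c\in A,\quad 0\leq i<r. \]
Since $p^{r-i}V^i=0$ on $W_r$, the differential of such an element is $[c]^{p^{r-i}}dV^i[z^m]$. Its product with $\dlog[z]$ vanishes, because $dV^i[z^m]\wedge\dlog[z]$ is pulled back from a curve.
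\end{proof}

\begin{Prop}\label{transitive}
Let $x,y$ be frames of $A$ with $\kappa_h(x)=\kappa_h(y)$, and let $r\geq h$. After finitely many mutations of level $r$ of $x$ and of $y$, the tuple $y/x$ consists of $p^h$-th powers. In particular, frames with the same $\kappa_r$ are connected by mutations of level $r$.
\end{Prop}

\begin{proof}
Suppose that $y=xw^{p^s}$ with $0\leq s<h$. By Lemma \ref{invariant} it suffices to improve $s$ to $s+1$. By \eqref{ses} and \eqref{change} we have $\Psi_s(w)=0$.

Put $m=r-s$ and $T=A^{p^m}$, a strictly henselian local ring. Let $Y$ be the affine $T$-scheme whose points over a $T$-algebra $T'$ are the $d$-tuples $u$ of units of $A\ot_TT'$ with $\Psi_s(u)=0$ in $\Omega^2_A\ot_TT'$. Its special fibre $Y_0$ is defined by the same equation in
\[ A_0=A\ot_T\bar k=\bar k[t]/(t_1^{p^m},\dots,t_d^{p^m}). \]

\emph{Step 1: mutations give charts of $Y$.}
Let $z$ be $x$ or $y$, and let $u^{(0)}$ be $1$ or $w$ respectively. List as $\alpha_1,\dots,\alpha_M$ the vectors of $[0,p^m)^d$ not divisible by $p$. For parameters $\epsilon_1,\dots,\epsilon_M\in T'$ define recursively
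\[ z^{(j)}=x\,(u^{(j)})^{p^s},\qquad g_j=1+\epsilon_j\,(z^{(j-1)})^{\alpha_j},\qquad
u_i^{(j)}=u_i^{(j-1)}g_j^{\pair{\bar\alpha_j}{e_i}} . \]
This makes sense on the open neighbourhood of the zero section of $\mathbb A^M_T$ where all $g_j$ are units. For $T'=T$, the frame $z^{(j)}$ is the mutation of level $r$ of $z^{(j-1)}$ with $f=g_j^{p^s}$.

For every $T'$ and $s\geq0$ we have
\[ \Psi_s(u^{(j)})-\Psi_s(u^{(j-1)})=\dlog(z^{(j-1)})^{\bar\alpha_j}\wedge\dlog g_j=0 ; \]
for $s\geq1$ this uses $\dlog z^{(j-1)}=\dlog x$. Let $v$ range over the $d$-tuples of units of $A^p\ot_TT'$. Then
\[ \phi_z(\epsilon,v)=u^{(M)}v \]
defines a morphism $\phi_z:U_z\to Y$ from a smooth $T$-scheme.

The tangent vectors to $Y_0$ at $u^{(0)}$ are the variations $u^{(0)}(1+\varepsilon\xi)$ for which the form $\gamma=\sum J_{ab}\,\xi_a\dlog z_b$ on $A_0$ is closed. The closed $1$-forms on $A_0$ have the basis
\[ z^\alpha\dlog z^{\bar\alpha}\quad(p\nmid\alpha),\qquad z^\alpha\dlog z_b\quad(p\mid\alpha),\qquad\alpha\in[0,p^m)^d . \]
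At the point $(0,1)$, the direction $\epsilon_j$ gives $\gamma=-z^{\alpha_j}\dlog z^{\bar\alpha_j}$, and the directions $v$ give the span of the second family. So $\phi_z$ induces an isomorphism of the tangent spaces of the special fibres. Let $D$ be their dimension.

The completed local ring of $Y$ at this point is a quotient of a power series ring in $D$ variables over $\hat T$. The composite map from that power series ring to the completed local ring of $U_z$ is an isomorphism. Hence $\phi_z$ is \'etale at the point, and we shrink $U_z$ to the \'etale locus.

\emph{Step 2: $Y_0$ is irreducible.}
As a variety, $Y_0=\mathbb G_m^d\times G$, where $G$ consists of the solutions with $u\equiv1$ modulo $\fm$. The variety $G$ is an algebraic group. For $s\geq1$ the law is multiplication. For $s=0$, sending $u$ to the substitution $x\mapsto xu$ identifies $G$ with the group of automorphisms of $A_0$ that preserve $\omega(x)$. By Step 1,
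\[ \dim G=D-d=\sum_{j\geq1}\dim V_j , \]
where $V_j$ is the space of closed $1$-forms on $A_0$ whose coefficients in the basis $dt_b$ are homogeneous of degree $j$.

Filter $G$ by the subgroups $G_j=\{u\equiv1\bmod\fm^j\}$. Taking the leading term gives an injective homomorphism from $G_j/G_{j+1}$ to the vector group $V_j$. The only exception is $s=0$, $j=1$, where the target is $Sp_d$; this group is connected, of dimension $d(d+1)/2=\dim V_1$. By the dimension count all these homomorphisms are surjective. So every $G_j/G_{j+1}$ is connected, and so is $G$.

\emph{Step 3: the charts meet.}
By Step 2, the open images of $\phi_x$ and $\phi_y$ meet in $Y_0$. Thus $U_x\times_YU_y$ is smooth over $T$ with non-empty special fibre, and so it has a $T$-point. This point gives mutated frames $x^{(M)}$ and $y^{(M)}$ whose quotient is $v^{p^s}$, with $v$ a tuple of units of $A^p$.
\end{proof}

\section{The quantum torus model}

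Put $q=1+\hbar$, so that $q^{p^R}=1+\hbar^{p^R}$. A frame $x$ defines, on its domain, a grading
\[ \cO=\bigoplus_{\alpha\in(\Z/p^R)^d}\cO_\alpha,\qquad \cO_\alpha=\cO^{p^R}x^\alpha . \]
For $N\leq p^R$, the rule
\[ a\star b=q^{\sum_{i\leq n}\alpha_i\beta_{n+i}}\,ab\qquad(a\in\cO_\alpha,\ b\in\cO_\beta) \]
makes $\cO[\hbar]/\hbar^N$ a deformation of level $N$. It does not depend on $R$, and we denote it by $\cO_{x,N}$. In it $a\star b=q^{\pair\alpha\beta}\,b\star a$. In particular, conjugation by $x_i$, which we denote by $\tau_i$, acts on $\cO_\alpha$ by $q^{\pair{e_i}\alpha}$.

\begin{Def}\label{toric}
A \emph{quantum frame} of a deformation $\cA$ is a lift $\hat x$ of a frame $x$ such that $\hat x_i\hat x_l=q^{J_{il}}\hat x_l\hat x_i$. A deformation is \emph{toric} if it has quantum frames locally. A quantization is toric if all its levels are.
\end{Def}

\begin{Lem}\label{rigid}
Let $\hat x$ be a quantum frame over $x$ in a deformation $\cA$ of level $N$. There is a unique isomorphism $\cO_{x,N}\to\cA$ sending $x$ to $\hat x$.
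\end{Lem}

\begin{proof}
Two homomorphisms that agree on $x$ and agree modulo $\hbar^m$ differ modulo $\hbar^{m+1}$ by a derivation that kills $x$. Such a derivation is zero. This proves uniqueness, and also compatibility with restriction, so we may work on an affine chart with ring of functions $E$.

The ring $E$ is \'etale over $P=k[x^{\pm1}]$. By flatness, the Hochschild cohomology $HH^*(P,E)$ equals $\mathrm{Ext}^*_{E\ot E}(E\ot_PE,E)$. Moreover $E\ot_PE$ is the product of $E$ and a ring supported off the diagonal. Hence restriction $HH^*(E,E)\to HH^*(P,E)$ is bijective.

The tuple $\hat x$ defines a homomorphism from the quantum torus $(P[\hbar]/\hbar^N,\star)$ to $\cA$. Suppose it has been extended to $E$ modulo $\hbar^m$. Lift the extension $k[\hbar]$-linearly modulo $\hbar^{m+1}$, keeping the given values on $P$. Its failure to be multiplicative is a Hochschild $2$-cocycle that vanishes on $P\ot P$. So this cocycle is the coboundary of a cochain whose restriction to $P$ is a derivation. Subtracting the extension of that derivation to $E$, we get a primitive that vanishes on $P$, and we correct the lift by it.
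\end{proof}

So the quantum frames over a given frame, if there are any, form a torsor under the automorphisms of $\cA$.

In the stalk of $\cO_{x,N}$, write a tuple of units as $\hat y_i=g_i\star x_i$. Then
\begin{equation}\label{defD}
\begin{gathered}
\hat y_i\star\hat y_l-q^{J_{il}}\hat y_l\star\hat y_i=D_{il}\star x_i\star x_l,\\
\text{where}\quad D_{il}=g_i\star\tau_i(g_l)-g_l\star\tau_l(g_i).
\end{gathered}
\end{equation}

\begin{Lem}\label{qmut}
Let $N\leq p^R$.
\begin{itemize}
\item[(a)] Every mutation of level $R$ of $x$ lifts to a quantum frame of $\cO_{x,N}$.
\item[(b)] Let $0\neq\alpha\in[0,p^R)^d$, let $a\in A^{p^R}x^\alpha$, and let $j\geq1$. Then $\cO_{x,N}$ has locally an automorphism $\sigma\equiv1\bmod\hbar^j$ with
\[ \sigma(x_i)\equiv(1+\hbar^j\pair{e_i}{\bar\alpha}\,a)\,x_i\mod\hbar^{j+1}. \]
\end{itemize}
\end{Lem}

\begin{proof}
Let $\beta$ be primitive. The elements with coefficients in $A^{p^R}[x^\beta]$ form a commutative subalgebra for $\star$. Let $\tau$ be its automorphism that multiplies the component of degree $m\beta$ by $q^{-m}$. On this subalgebra $\tau_i=\tau^{m_i}$, where $m_i=\pair\beta{e_i}$.

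For a unit $f$ of the subalgebra, define $f_{[m]}$ for $m\in\Z$ by
\[ f_{[1]}=f,\qquad f_{[m+m']}=f_{[m]}\star\tau^m(f_{[m']}). \]
Put $g_i=f_{[m_i]}$. Then $g_i\star\tau_i(g_l)=f_{[m_i+m_l]}$ is symmetric in $i$ and $l$, so $D_{il}=0$. This proves (a). For (b), take $\beta=\bar\alpha$ and $f=1-\hbar^ja$, and apply Lemma \ref{rigid}.
\end{proof}

Let $r(N)$ be the least $r\geq0$ with $p^r\geq N$. Proposition \ref{transitive} and Lemmas \ref{rigid} and \ref{qmut} give the following.

\begin{Cor}\label{localiso}
Let $r=r(N)$ and $\kappa_r(x)=\kappa_r(y)$. If $x$ lifts to a quantum frame in a deformation of level $N$, then locally so does $y$. In particular $\cO_{x,N}$ and $\cO_{y,N}$ are locally isomorphic.
\end{Cor}

Let $\cB$ be an extension of $\cA$, and let $\hat y$ be a quantum frame of $\cA$ over $y$. The \emph{defect} of $\hat y$ is the bivector field $c(\hat y)$ defined by
\[ \{\hat y_i,\hat y_l\}_\cB-\frac{q^{J_{il}}-1}{\hbar}\,\hat y_l\hat y_i=\hbar^{N-1}c(\hat y)(dy_i,dy_l). \]
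It depends only on the bracket of $\cB$. Lifts of $\hat y$ to $\cB$ form a quantum frame if and only if $c(\hat y)=0$. By \eqref{osigma},
\begin{equation}\label{defect}
c(\sigma\hat y)=c(\hat y)+o(\sigma).
\end{equation}

\section{Computing the obstruction}\label{compute}

Recall the iterated boundaries and cycles of the de Rham complex:
\begin{align*}
B_0\Omega^i&=0, & B_{m+1}\Omega^i&=\{\eta \text{ closed}: C\eta\in B_m\Omega^i\},\\
Z_0\Omega^i&=\Omega^i, & Z_{m+1}\Omega^i&=\{\eta \text{ closed}: C\eta\in Z_m\Omega^i\}.
\end{align*}
The sheaves $B_m\Omega^i$ and $Z_m\Omega^i$ are coherent over $\cO^{p^m}$ \cite[0.2.2]{Ill}. We have $B_1\Omega^2=d\Omega^1$, and $B_m\Omega^2$ is an iterated extension of $m$ copies of $d\Omega^1$.

Fix a frame $x$ of $A$ and a large $R$. Put $S=A^{p^R}$, $A_\alpha=Sx^\alpha$ and $\Theta=\bigoplus_iS\dlog x_i$. For $\alpha\in[0,p^R)^d$ let $v(\alpha)$ be its $p$-adic valuation, with $v(0)=R$. The forms of degree $\alpha$ form a Koszul complex, which is exact if $p\nmid\alpha$ and has zero differential otherwise. Also $C(a^p\dlog x_I)=a\dlog x_I$. By induction on $m\leq R$ we get
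\begin{equation}\label{BZ}
\begin{aligned}
B_m\Omega^2&=\bigoplus_{v(\alpha)<m}x^\alpha\dlog x^{\bar\alpha}\wedge\Theta,\\
Z_m\Omega^1&=\bigoplus_{v(\alpha)<m}A_\alpha\dlog x^{\bar\alpha}\ \oplus\bigoplus_{v(\alpha)\geq m}x^\alpha\Theta .
\end{aligned}
\end{equation}

We identify $T_X$ with $\Omega^1$ by $\omega(x)$. We write vector fields and bivector fields in the basis dual to the $\dlog x_i$. For $\alpha\neq0$, the vector
\[ \ell(\alpha)=\big(p^{-v(\alpha)}\pair{e_i}\alpha\big)_i\in\F_p^d \]
corresponds to a non-zero multiple of $\dlog x^{\bar\alpha}$.

\begin{Prop}\label{indet}
Let $\cA=\cO_{x,N}$ and $\cB=\cO_{x,N+1}$.
\begin{itemize}
\item[(a)] The indeterminacy of $\cB$ is $B_{r(N)}\Omega^2$.
\item[(b)] For $1\leq j<N$, let $\cG_j$ be the sheaf of automorphisms of $\cA$ that are the identity modulo $\hbar^j$. The leading term identifies $\cG_j/\cG_{j+1}$ with $Z_m\Omega^1$, where $m=r(N-j)$.
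\end{itemize}
\end{Prop}

\begin{proof}
Take $p^R>N$. A lift of $x$ to $\cB$ has the form $\hat x_i=g_i\star x_i$, with
\[ g=1+\sum_{j=1}^N\sum_\alpha\hbar^j\xi^{j,\alpha},\qquad \xi^{j,\alpha}\in A_\alpha^d . \]
Call $j+p^{v(\alpha)}$ the \emph{depth} of the term $\xi^{j,\alpha}$.

Suppose that all non-zero terms have depth at least $e$, where $e\leq N$. Then each $g_i$ is central modulo $\hbar^e$. Since $g_l\equiv1\bmod\hbar$, the commutator $[g_i,g_l]$ vanishes modulo $\hbar^{e+1}$. Therefore \eqref{defD} gives
\[ D_{il}\equiv(\tau_i-1)g_l-(\tau_l-1)g_i \mod\hbar^{e+1}. \]
For $\alpha\ne0$, the leading term of $\tau_i-1$ on $A_\alpha$ is $\hbar^{p^{v(\alpha)}}\ell(\alpha)_i$. So
\begin{equation}\label{lead}
D\equiv\hbar^e\sum_{j+p^{v(\alpha)}=e}\ell(\alpha)\wedge\xi^{j,\alpha}\mod\hbar^{e+1}.
\end{equation}
Each $\alpha$ occurs at most once in this sum.

Now let $\sigma$ be an automorphism of $\cA$, and let $\hat x$ lift $\sigma(x)$. Then $D=\hbar^Nc(\sigma x)=\hbar^No(\sigma)$ by \eqref{defect}. For each $\alpha\neq0$ choose a complement $W_\alpha$ to $\ell(\alpha)$ in $\F_p^d$. The automorphisms of $\cB$ given by Lemma \ref{qmut}(b) do not change the defect. Applying them to $\hat x$ for $j=1,2,\dots,N$ in turn, we arrange that
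\[ \xi^{j,\alpha}\in A_\alpha\ot W_\alpha\qquad\text{for all $j$ and all $\alpha\neq0$}. \]
The map $\ell(\alpha)\wedge-$ is injective on $A_\alpha\ot W_\alpha$. So if the least depth of a non-zero term were $e<N$, then \eqref{lead} would contradict $D\equiv0\bmod\hbar^N$. Hence all non-zero terms now have depth at least $N$, and \eqref{lead} gives
\[ o(\sigma)\in\bigoplus_{p^{v(\alpha)}<N}\ell(\alpha)\wedge A_\alpha^d . \]
Conversely, by \eqref{lead} and Lemma \ref{rigid}, any choice of terms of depth at least $N$ defines an automorphism of $\cA$, and these automorphisms realize every element of this sum. By \eqref{BZ} the sum is $B_{r(N)}\Omega^2$. This proves (a).

If $\sigma\in\cG_j$, the normalization changes each leading term $\xi^{j,\alpha}$ only by an element of $A_\alpha\ell(\alpha)$. So $\xi^{j,\alpha}\in A_\alpha\ell(\alpha)$ whenever the depth is less than $N$, that is, whenever $v(\alpha)<m$. These leading terms all occur, by Lemma \ref{qmut}(b). Arbitrary leading terms with $v(\alpha)\geq m$ occur by the preceding paragraph. Now (b) follows from \eqref{BZ}.
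\end{proof}

\begin{Prop}\label{obstruction}
Let $s\geq1$ and $y=xu^{p^s}$. If $\lambda_x(u)\neq0$, then $y$ does not lift to a quantum frame of $\cO_{x,p^s+1}$.
\end{Prop}

\begin{proof}
Put $N=p^s$ and $g_i=u_i^{p^s}$. Let $X_i$ be the derivation acting on $A_\alpha$ by $\pair{e_i}\alpha$. Modulo $\hbar^{N+1}$ we have
\[ g_i\star g_l\equiv g_ig_l,\qquad \tau_i(g_l)\equiv g_l+\hbar^N(X_iu_l)^{p^s}. \]
By \eqref{defD}, the tuple $\hat y_i=g_i\star x_i$ is a quantum frame of $\cO_{x,N}$, and its defect has the components
\[ \Big(\frac{X_iu_l}{u_l}-\frac{X_lu_i}{u_i}\Big)^{p^s}=\big(\lambda_x(u)(X_i,X_l)\big)^{p^s}. \]
This defect is non-zero, and involves only degrees $\alpha$ with $v(\alpha)\geq s$. The indeterminacy $B_s\Omega^2$ involves only degrees with $v(\alpha)<s$. Every quantum frame of $\cO_{x,N}$ over $y$ has the form $\sigma\hat y$, so by \eqref{defect} its defect is non-zero too.
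\end{proof}

\begin{Cor}\label{period}
Let $\cA$ be a toric deformation of level $N$, and let $r=r(N)$. Then $\kappa_r(x)$ is the same for all frames $x$ that lift to quantum frames of $\cA$. It defines a section $\kappa(\cA)\in H^0(X,\nu_r)$, which we call the \emph{period} of $\cA$.
\end{Cor}

\begin{proof}
We may assume $N\geq2$. Let $x$ and $y$ both lift. They define the same Poisson bracket, so $\kappa_1(x)=\kappa_1(y)$. Suppose that $\kappa_s(x)=\kappa_s(y)$ with $1\leq s<r$. Mutations of level $r$ preserve both $\kappa_r$ and the existence of a lift. So by Proposition \ref{transitive} we may assume $y=xu^{p^s}$. Since $p^s+1\leq N$, Proposition \ref{obstruction} gives $\lambda_x(u)=0$. By \eqref{change}, $\kappa_{s+1}(x)=\kappa_{s+1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The periods of the levels of a toric quantization form a compatible system lifting $\omega$.

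Conversely, let $(\kappa_r)$ be such a system. We construct a toric deformation of level $N$ with period $\kappa_{r(N)}$ by induction on $N$, starting from $\cO_X$. Given $\cA$ of level $N$, put $r'=r(N+1)$. Call a local extension admissible if it is toric with period $\kappa_{r'}$. We check the hypotheses of Proposition \ref{glue}.

By Proposition \ref{darboux}, there is locally a frame $x$ with $\kappa_{r'}(x)=\kappa_{r'}$. By Corollary \ref{localiso} and Lemma \ref{rigid}, $\cA$ is locally isomorphic to $\cO_{x,N}$. So $\cO_{x,N+1}$ is an admissible extension. By Corollary \ref{localiso} again, every admissible extension is locally isomorphic to it as a deformation. This is (i).

Let $\cB$ and $\cB'$ be admissible with the same bracket. The image in $\cA$ of a quantum frame of $\cB$ has zero defect, so it lifts to a quantum frame of $\cB'$. Lemma \ref{rigid} gives a local isomorphism $\cB\cong\cB'$, which is the identity on $\cA$ by uniqueness. This is (ii).

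By Proposition \ref{indet}(a), condition (iii) holds with $I=B_{r(N)}\Omega^2$. This sheaf is an iterated extension of copies of $d\Omega^1$, so $H^1(X,I)=0$. Hence $\cA$ has a global admissible extension.
\end{proof}

The proof shows that every lift of $\omega$ is the period of a toric quantization.

\begin{proof}[Proof of Corollary \ref{cases}]
In case (a), the sections $\sum_i(a_i,b_i)_r$ lift $\omega$. Case (b) follows from (a), because $\nu_1$ is generated by symbols already in the Zariski topology \cite[Thm.~1.2]{Mor}.

In case (c), ordinarity gives $H^1(X,d\Omega^1)=0$ and $H^1(X,\nu_1)\ot_{\F_p}k\cong H^1(X,\Omega^2)=0$ \cite[7.2, 7.3]{BlK}. By \eqref{ses}, every section of $\nu_s$ then lifts to $\nu_{s+1}$. Finally $H^2(X,T_X)\cong H^2(X,\Omega^1)=0$.
\end{proof}

\begin{Thm}\label{class}
Let $X$ be affine, $N\geq2$ and $r=r(N)$. The period is a bijection from the isomorphism classes of toric deformations of level $N$ onto the sections of $W_r\Omega^2_{X,\log}$ whose image in $\Omega^2_X$ is non-degenerate.
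\end{Thm}

\begin{proof}
Surjectivity is the induction in the proof of Theorem \ref{main}, stopped at level $N$. Two toric deformations with the same period are locally isomorphic, by Corollary \ref{localiso}. The isomorphisms between them therefore form a torsor under $\cG_1$. By Proposition \ref{indet}(b), this sheaf has a finite filtration by normal subgroups with quotients of the form $Z_m\Omega^1$. These are coherent, so they have no $H^1$ on $X$, and the torsor has a global section.
\end{proof}

What happens outside these hypotheses? On a proper variety with $H^2(X,T_X)\neq0$, the gerbes of Proposition \ref{glue} may or may not be neutral, and we have not computed their classes. We also do not know whether a Cartier-invariant form without a de Rham--Witt lift can have a quantization that is not toric. Finally, the conditions $C\omega=0$ and $C\omega=\omega$ are only two cases of the endomorphism $\omega^{-1}C\omega$ of the tangent bundle, and the present argument says nothing about the others.

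\end{document}
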